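# Weighted cohomology by averaging along flows

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X=\Gamma\backslash G/K$, where $G$ is the group of real points of a semisimple $\mathbb Q$-group $\mathbf G$, the subgroup $K$ is maximal compact, and $\Gamma$ is neat and arithmetic. A finite-dimensional algebraic representation $E$ of $\mathbf G$ gives a metrized local system $\mathbb E$ on $X$. Fix a minimal rational parabolic subgroup $\mathbf P_0$. Write $\mathfrak A^*$ for the real span of the simple $\mathbb Q$-roots and $\rho_0$ for half the sum of the positive roots, counted with multiplicity.

Two families of cohomology groups are indexed by $\mathfrak A^*$. The *weighted cohomology* groups $W^{\overline p}H^i(\Gamma,E)$ and $W^{\underline p}H^i(\Gamma,E)$ of Goresky, Harder and MacPherson [8] are computed by forms which, near infinity, are pulled back from the boundary and have torus weights above $p$. Franke's *weighted $L^2$ cohomology* groups [7] are computed by measurable forms $\sigma$ such that

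$$(*)\qquad w_\lambda v^j\sigma\in L^2\quad\text{and}\quad w_\lambda v^j\,d\sigma\in L^2 .$$

Here $w_\lambda$ is an exponential weight and $v$ is a logarithmic one (see 1.3). One imposes $(*)$ for every $j\ge0$ to obtain $H^i_{\lambda-\log}(X,\mathbb E)$, and for some $j\le 0$ to obtain $H^i_{\lambda+\log}(X,\mathbb E)$. The same conditions, imposed on all invariant derivatives of a smooth $K$-finite function, define $(\mathfrak G,K)$-modules $S_{\lambda\pm\log}(\Gamma\backslash G)$.

This paper gives a short proof of the main theorem of Nair [9].

THEOREM A (Nair). *If $\lambda=-p-\rho_0$, then inclusions of complexes of forms induce isomorphisms*

$$W^{\overline p}H^i(\Gamma,E)\simeq H^i_{(\mathfrak G,K)}(S_{\lambda-\log}(\Gamma\backslash G)\otimes E)\simeq H^i_{\lambda-\log}(X,\mathbb E),$$

$$W^{\underline p}H^i(\Gamma,E)\simeq H^i_{(\mathfrak G,K)}(S_{\lambda+\log}(\Gamma\backslash G)\otimes E)\simeq H^i_{\lambda+\log}(X,\mathbb E).$$

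This combines Theorem A and Corollary A of [9]. The stronger statement about sheaves [9, Th. 3.8] is Theorem 3.5 below. The independent equal-rank result [9, Th. B] is not discussed here.

The proof in [9] first passes from measurable to smooth forms by the regularization theorem of Borel [1] and Franke [7]. It then reduces to forms invariant under a unipotent radical, following Brylinski and Labesse [4]. That step uses induced modules, Hochschild–Serre spectral sequences, Fourier series and a Green's operator. A Sobolev inequality and further spectral sequences complete the local calculation. Related local calculations are due to Zucker [14], [15] for $L^2$ and $L^p$ cohomology and to Bullock [5] for Gaussian weights. Saper [11] describes the $L^2$ sheaf without logarithmic factors.

Here the regularization and the reduction to invariant forms are a single elementary operation, and none of the tools just listed is needed. After the growth conditions have been written in coordinates (§2), there are two steps (§3).

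1. *Averaging.* The average of a form along a flow is homotopic to the form, by Cartan's formula. For the flows used here the homotopy never lowers torus weights, so it respects the growth conditions. With a kernel supplied by Lagrange interpolation, one average in each of the $\dim X$ directions turns a measurable form into a smooth invariant form with pointwise bounds.
2. *Integration.* For forms with pointwise bounds, the usual proof of the Poincaré lemma computes the local cohomology.

Both signs are treated together, so duality is not needed either. Beyond the definitions and basic sheaf theory, the proof uses only the standard coordinates at infinity recalled in 1.2.

Several ideas are borrowed. The plan of comparing stalks on the reductive Borel–Serre compactification is that of [14] and [9], as is the choice between integrating from a finite point and from infinity. Reduction to invariant forms goes back to Nomizu [10] and van Est [13]; for versions with growth conditions see [14, 4.24] and [5, §2.1]. Smoothing by averaged translations is de Rham's method [6] (compare [15, 2.3]). Kernels that reproduce polynomials are familiar in approximation theory [12]. What I believe to be new is the use of such a kernel to do all of step 1 with one formula.

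## 0. Example: the cusp of a modular curve

This section is an illustration and is not used later. Take $\mathbf G=\mathrm{SL}(2)$ and $E=\mathbb C$. A cusp has coordinates $x\in\mathbb R/\mathbb Z$ and $s=\log y$. Measure weights in units of the simple root, so that $\rho_0=\frac12$. Write a form as $f_0+dx\wedge f_{-1}$, where $f_0$ and $f_{-1}$ do not involve $dx$. We have $|dx|=e^s$, the volume is $e^{-s}dx\,ds$, and $w_\lambda=e^{-\lambda s}$. So the integrability condition is

$$s^je^{(p-\alpha)s}f_\alpha\in L^2(dx\,ds)\qquad(\alpha=0,-1).$$

Average the form in $x$ and mollify it in $s$. The homotopies are built from translations and from contractions with $\partial/\partial x$ and $\partial/\partial s$. Contraction with $\partial/\partial x$ moves $f_{-1}$ into the place of $f_0$, where the condition is weaker, so the homotopies preserve integrability. After averaging, the Cauchy–Schwarz inequality bounds each derivative of $f_\alpha$ by a multiple of $e^{(\alpha-p)s}s^{-j}$.

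Suppose this holds for all $j$. If $\alpha>p$ we can integrate from a finite point, and only the constants survive in cohomology. If $\alpha\le p$ we can integrate from infinity, and nothing survives. This is the truncation defined by $\overline p$.

In general the unipotent flows also act on the *values* of a form, through matrices that are polynomial in time. The kernel of Lemma 3.2 cancels this action.

## 1. Preliminaries

Lie algebras are denoted by Gothic letters and enveloping algebras by $\mathcal U$. The notation $A\asymp B$ means that $A/B$ is bounded above and below by positive constants.

1.1. *Notation.* Let $\mathbf P$ be a rational parabolic subgroup, possibly $\mathbf G$, and let $P=N_PA_PM_P$ be its rational Langlands decomposition with respect to $K$. The simple roots of $A_P$ in $\mathfrak N_P$ are coordinates $s=(s_1,\dots,s_r)$ on $\mathfrak A_P$. Put

$$a(s)=\exp s,\qquad \langle s\rangle=1+s_1+\dots+s_r,\qquad \mu(s)=\sum\mu_is_i\quad(\mu\in\mathfrak A_P^*).$$

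Every root of $A_P$ in $\mathfrak N_P$ has nonnegative coordinates. An element of $\mathfrak A^*$ gives an element of $\mathfrak A_P^*$, denoted by the same letter: conjugate $\mathbf P$ so that it contains $\mathbf P_0$, and restrict. In particular $2\rho_0$ is the sum of the roots in $\mathfrak N_P$.

The rational parabolic subgroups $\mathbf Q\supset\mathbf P$ correspond to the subsets $J\subset\{1,\dots,r\}$. We have $N_Q\subset N_P$ and $\mathfrak A_Q=\{s: s_i=0\text{ for }i\notin J\}$. The restriction of $\mu$ to $\mathfrak A_Q$ has coordinates $(\mu_i)_{i\in J}$.

The following conventions let us treat both lines of Theorem A at once.

| Case | Objects | $\mu\succ0$ means | "for the relevant $j$" means |
|---|---|---|---|
| $(-)$ | $\overline p,\ \lambda-\log$ | all $\mu_i>0$ | for every integer $j\ge0$ |
| $(+)$ | $\underline p,\ \lambda+\log$ | all $\mu_i\ge0$ | for some integer $j\le0$ |

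The quantifier on $j$ precedes any quantifier on differential operators. All our conditions weaken as $j$ decreases, so in either case it is harmless to lose a fixed amount in $j$.

1.2. *Coordinates at infinity* ([2], [14, §4]). The reductive Borel–Serre compactification $\overline X$ is a compact Hausdorff space. Its strata $X_P$ are arithmetic quotients of $M_P/(K\cap P)$, with $X_G=X$.

Let $x\in X_P$, and write $N=N_P$ and $\Gamma_N=\Gamma\cap N$. Choose coordinates $z$, $|z|<1$, on $X_P$ centred at $x$, and a smooth lift $m(z)\in M_P$. Write $y=(s,z)\in\mathbb R^b$, and put

$$B_t=\{y: s_i>t\text{ for all }i,\ |z|<1/t\},\qquad U_t=(\Gamma_N\backslash N)\times B_t,\qquad g(n,y)=n\,a(s)\,m(z).$$

For large $t$ (always $t\ge2$), the map $g$ identifies $U_t$ with $\widehat U_t\cap X$, where the $\widehat U_t$ form a basis of open neighbourhoods of $x$ in $\overline X$. One obtains $\widehat U_t$ by allowing $s_i=\infty$. Where $s_i=\infty$ exactly for $i\in J$, one collapses the orbits of the corresponding $N_Q$ and gets points of $X_Q$.

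The geodesic action of $A_P$ is translation in $s$. It restricts to the geodesic action of $A_Q$. The geodesic retraction for $P$ forgets $s$.

1.3. *Weight functions* ([7, 2.1]). The positive smooth function $w_\lambda$ on $X$ satisfies $w_\lambda\asymp a^{-\lambda}$ on Siegel sets for minimal rational parabolic subgroups, where $a$ is the torus coordinate. Put $v=\log w_{-\varepsilon}$, with $\varepsilon$ strictly dominant and $w_{-\varepsilon}$ scaled so that $v\ge1$.

The set $U_t$ is covered by a Siegel set for a minimal rational parabolic subgroup inside $\mathbf P$, and its torus coordinate there differs from $a(s)$ by a bounded factor. Since the coordinates of $\varepsilon$ are positive,

$$w_\lambda\asymp e^{-\lambda(s)},\qquad v\asymp\langle s\rangle\qquad\text{on }U_t. \tag{1}$$

1.4. *Forms in coordinates.* Let $V=\Lambda^\bullet\mathfrak N^*\otimes E$ be the Lie algebra cochain complex, with its natural action of $P$. It is the direct sum of its $A_P$-weight subcomplexes $V_\alpha$.

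An $\mathbb E$-valued form $\sigma$ on $U_t$ is a $\Gamma_N$-equivariant $E$-valued form on $N\times B_t$. Expand $n^{-1}\sigma$ in the left-invariant coframe of the direct product group $N\times\mathbb R^b$. This gives a function

$$f=\sum_\alpha f_\alpha:\ U_t\longrightarrow\Lambda^\bullet(\mathbb R^b)^*\otimes V,$$

which we identify with $\sigma$. The form is invariant under left translation by $N$ exactly when $f$ is independent of $n$. On such forms, $d$ is the differential of the tensor product complex $\Omega^\bullet(B_t)\otimes V$.

1.5. *Three complexes of sheaves.* Call a smooth form *$p$-special at $x$* if, on some $U_t$,

$$\textbf{(W)}\qquad f\text{ depends only on }z,\text{ involves no }ds_i,\text{ and }f_\alpha=0\text{ unless }\alpha-p\succ0 .$$

The first two conditions say that the form is $N$-invariant and pulled back by the geodesic retraction. Such a form extends to all $s\in\mathbb R^r$. Left translation by $a\in A_P$ sends $(n,s,z)$ to $(ana^{-1},s+\log a,z)$. Combined with the action of $a$ on $E$, it therefore multiplies $f_\alpha$ by $a^\alpha$. So the third condition restricts the eigencharacters of left translation by $A_P$.

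For any form $\sigma$ on an open subset of $X$, pull $\sigma$ back to $G$, evaluate at $g$ on left-invariant vector fields, and apply $g^{-1}$ to the value in $E$. This gives a $K$-equivariant function $\phi_\sigma$ on the corresponding subset of $\Gamma\backslash G$, with values in $\Lambda^\bullet(\mathfrak G/\mathfrak K)^*\otimes E$ and with $|\phi_\sigma|=|\sigma|$. The map $\sigma\mapsto\phi_\sigma$ identifies the smooth de Rham complex with the $(\mathfrak G,K)$-cochain complex of smooth $E$-valued functions [3, VII.2].

For $U\subset\overline X$ open, consider the following spaces of forms $\sigma$ on $U\cap X$.

- $\mathbf W_p(U)$: forms that are $p$-special at every point of $U$.
- $\mathbf S_\lambda(U)$: smooth forms such that, near each point of $U$ and for the relevant $j$, we have $w_\lambda v^jR_D\phi_\sigma\in L^2$ for all $D\in\mathcal U(\mathfrak G)$. Here $R_D$ is the left-invariant operator given by $D$.
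- $\mathbf L_\lambda(U)$: measurable forms satisfying $(*)$ near each point of $U$ for the relevant $j$, with $d\sigma$ taken in the sense of distributions.

These are complexes of sheaves, and $\mathbf S_\lambda\subset\mathbf L_\lambda$. The first is the weighted complex of [8] for the profile $\overline p$ or $\underline p$, in the conventions of [9] (see Remark 2.4). Its hypercohomology is weighted cohomology. Since $\overline X$ is compact, the global sections of $\mathbf S_\lambda$ and $\mathbf L_\lambda$ are the complexes defining the second and third groups in Theorem A.

## 2. Growth conditions and special forms

Until 3.4 we assume $\lambda=-p-\rho_0$, omit $p$ and $\lambda$ from the names of the sheaves, and fix $x\in X_P$.

2.1. *The growth conditions in coordinates.* Let $\mathfrak T=\mathfrak N\oplus\mathbb R^b$ be the Lie algebra of $N\times\mathbb R^b$. The algebra $\mathcal U(\mathfrak T)$ acts on the components of $f$ by left-invariant differential operators. It is graded by $A_P$-weights, with $\mathbb R^b$ in weight zero. Fix a norm on $\Lambda^\bullet(\mathbb R^b)^*\otimes V$, and define a function on $U_t$ by

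$$|f|_j=\langle s\rangle^j\sum_\alpha e^{(p-\alpha)(s)}|f_\alpha| .$$

LEMMA 2.1. *On any open subset of $U_t$, the integrability conditions defining $\mathbf L$ and $\mathbf S$ are respectively equivalent, for each $j$, to*

**(L)** $\quad|f|_j$ *and* $|df|_j$ *lie in* $L^2(dn\,dy)$;

**(S)** $\quad e^{\beta(s)}|Df|_j\in L^2(dn\,dy)$ *for every weight $\beta$ and every $D\in\mathcal U(\mathfrak T)$ of weight $\beta$.*

*Proof.* Choose a basis $Z_k$ of $\mathfrak T$ consisting of weight vectors, with weights $\beta_k$, and put $e_k=e^{\beta_k(s)}Z_k$. The formula

$$g^{-1}dg=\mathrm{Ad}(m^{-1}a^{-1})(n^{-1}dn)+a^{-1}da+m^{-1}dm$$

shows that $\xi_k=(g^{-1}dg)(e_k)\in\mathfrak G$ depends only on $z$. The $\xi_k(z)$ give a basis of $\mathfrak G/\mathfrak K$. Evaluating the volume form and $\sigma$ on the frame $(e_k)$, we find

$$d\mathrm{vol}\asymp e^{-2\rho_0(s)}dn\,dy,\qquad \phi_\sigma\circ g=c(z)\sum_\alpha e^{-\alpha(s)}f_\alpha , \tag{2}$$

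where $c(z)$ is a smooth invertible matrix. Smooth functions of $z$ are bounded for $|z|\le1/2$. So (1), (2) and $p=-\lambda-\rho_0$ give (L).

For (S), let $\mathcal F_l$ be the span of the components of the $R_D\phi_\sigma$ with $\deg D\le l$. This space is finite-dimensional and stable under right translation by $K$. Its weighted square-integrability can therefore be tested after pulling back by $g$.

Let $\mathcal M_l$ be the module generated by $\mathcal F_l\circ g$ over the smooth functions of $z$. We have $e_k(F\circ g)=(R_{\xi_k(z)}F)\circ g$. Moreover the $\xi_k(z)$ span $\mathfrak G$ modulo $\mathfrak K$, and $\mathfrak K$ preserves $\mathcal F_l$. Hence $\mathcal M_{l+1}$ is generated by $\mathcal M_l$ and the $e_k\mathcal M_l$. By induction, starting from (2), $\mathcal M_l$ is generated by the components of the functions $e^{(\beta-\alpha)(s)}Df_\alpha$, where $D\in\mathcal U(\mathfrak T)$ has degree at most $l$ and weight $\beta$. This gives (S). $\square$

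2.2. *The inclusions.* Let $I_x$ be the complex of germs at $x$ of forms which on some $U_t$ satisfy, for the relevant $j$,

**(I)** $\quad f$ is smooth and independent of $n$, and $|Df|_j$ is bounded for each $D\in\mathcal U(\mathbb R^b)$.

LEMMA 2.2. *The stalk $\mathbf W_x$ consists of all germs satisfying* (W), *and*

$$\mathbf W_x\subset I_x\subset\mathbf S_x\subset\mathbf L_x .$$

*Proof.* Let $f$ satisfy (W) on $U_t$, and let $\mathbf Q\supset\mathbf P$. Each $f_\alpha$ is $N_Q$-invariant, is pulled back by the geodesic retraction for $Q$, and has eigencharacter $\alpha|A_Q$ under left translation by $A_Q$. Restriction to $\mathfrak A_Q$ preserves the relation $\succ0$. So $f$ is $p$-special at every point of $\widehat U_t$, which proves the first assertion.

If $\alpha-p\succ0$, then $\langle s\rangle^je^{(p-\alpha)(s)}$ is bounded for the relevant $j$. Hence $\mathbf W_x\subset I_x$.

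If $f$ satisfies (I), then $Df=0$ whenever $D$ has nonzero weight. For $D$ of weight zero, $|Df|_{j-r}=O(\langle s\rangle^{-r})$ is square-integrable. Hence $I_x\subset\mathbf S_x$. $\square$

2.3. *Partitions of unity.*

LEMMA 2.3. *The sheaves $\mathbf W$, $\mathbf S$ and $\mathbf L$ are fine.*

*Proof.* Put $\chi=\chi_0(z)\prod_i\theta(s_i)$. Here $\chi_0$ is smooth, equals $1$ near $0$, and has compact support in $|z|<1/t$. The smooth function $\theta$ is $0$ below $t+1$ and $1$ above $t+2$. Then $\chi$ has support in $\widehat U_t$ and equals $1$ near $x$.

Multiplication by $\chi$ preserves (L) and (S), because $\chi$ is independent of $n$ and has bounded derivatives. It preserves $\mathbf W$, because near any point of $X_Q$ the function $\chi$ is invariant under $N_Q$ and constant along the geodesic action of $A_Q$.

Given an open cover of $\overline X$, choose finitely many such functions $\chi^{(k)}$, each supported in a member of the cover, so that the interiors of the sets $\{\chi^{(k)}=1\}$ cover $\overline X$. The products $\chi^{(k)}\prod_{l<k}(1-\chi^{(l)})$ form the required partition of unity. $\square$

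*Remark* 2.4. In [8] and [9] the weighted complex is obtained by sheafifying restrictions of special forms defined on all of $X$. This gives the same sheaf as 1.5. Indeed, multiplication by $\chi$ extends any germ of $\mathbf W$ to a global section. A global section is special on a whole collar of each closed Borel–Serre face, since that face is compact.

## 3. Quasi-isomorphism

3.1. *Averaging along a flow.* For $Y\in\mathfrak T$, let $\varphi_\tau$ be right translation by $\exp\tau Y$ on $N\times\mathbb R^b$. It commutes with $\Gamma_N$ and preserves $dn\,dy$. In the notation of 1.4, pullback of forms is given by

$$\varphi_\tau^*f=\exp(\tau Y)\cdot(f\circ\varphi_\tau). \tag{3}$$

The dot denotes the natural action of $N$ on $V$, with $\mathbb R^b$ acting trivially.

Let $\eta$ be a smooth function of integral $1$ supported in an interval $[0,\tau_0]$. Suppose that $t'\ge t$ and $\varphi_\tau(U_{t'})\subset U_t$ for $0\le\tau\le \tau_0$. For $Y\in\mathfrak N$ this holds with $t'=t$. For any given $t'>t$ it holds for all sufficiently small $Y\in\mathbb R^b$. Given a form $f$ on $U_t$, define forms on $U_{t'}$ by

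$$T_Yf=\int\eta(\tau)\,\varphi_\tau^*f\,d\tau,\qquad h_Yf=\int\eta(\tau)\int_0^\tau\iota_Y\varphi_u^*f\,du\,d\tau ,$$

where $\iota_Y$ is contraction. Integrating Cartan's formula $\frac{d}{du}\varphi_u^*=(d\iota_Y+\iota_Yd)\varphi_u^*$ gives

$$T_Yf-f=d\,h_Yf+h_Y\,df . \tag{4}$$

By smooth approximation, (4) holds as an identity of distributions whenever $f$ and $df$ are locally square-integrable.

LEMMA 3.1. *The operators $T_Y$ and $h_Y$ preserve each of the conditions* (L), (S) *and* (I), *with the same $j$.*

*Proof.* If $Z\in\mathfrak N$ has weight $\gamma$, then both $\iota_Z$ and the action of $Z$ send $V_\alpha$ into $V_{\alpha+\gamma}$. Since $\gamma(s)\ge0$ on $B_t$, this can only decrease the factor $e^{(p-\alpha)(s)}$. A bounded translation in $y$ changes that factor, and $\langle s\rangle^j$, by bounded ratios. So, uniformly for $0\le\tau\le \tau_0$,

$$|\iota_Yf|_j\le C|f|_j,\qquad|\varphi_\tau^*f|_j\le C\,|f|_j\circ\varphi_\tau . \tag{5}$$

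By Minkowski's integral inequality, $T_Y$ and $h_Y$ preserve the square-integrability of $|f|_j$. Since $dT_Yf=T_Ydf$ and $dh_Yf=T_Yf-f-h_Ydf$, they preserve (L).

Now let $D\in\mathcal U(\mathfrak T)$ have weight $\beta$. It commutes with $\iota_Y$, and

$$D\varphi_\tau^*f=\varphi_\tau^*(D_\tau f),\qquad D_\tau=\mathrm{Ad}(\exp(-\tau Y))D .$$

Here $D_\tau$ is a combination, with coefficients polynomial in $\tau$, of finitely many fixed operators $D_k$ whose weights satisfy $\beta_k(s)\ge\beta(s)$ on $B_t$. So (5) gives

$$e^{\beta}|D\varphi_\tau^*f|_j\le C\sum_k\big(e^{\beta_k}|D_kf|_j\big)\circ\varphi_\tau ,$$

and (S) is preserved.

Finally, $\iota_Y$ and $\varphi_\tau^*$ preserve independence of $n$ and commute with $\mathcal U(\mathbb R^b)$. Hence (5) also shows that (I) is preserved. $\square$

3.2. *The choice of kernel.*

LEMMA 3.2. *For each integer $q\ge0$ there is $\eta\in C_c^\infty(0,\infty)$ such that*

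$$\int\eta(\tau)\,\pi(\tau)F(\tau)\,d\tau=\pi(0)\int_0^1F(\tau)\,d\tau$$

*for every polynomial $\pi$ of degree at most $q$ and every continuous $F$ of period $1$.*

*Proof.* Lagrange interpolation at $\tau,\tau+1,\dots,\tau+q$ gives

$$\pi(0)=\sum_{l=0}^qc_l(\tau)\,\pi(\tau+l),\qquad c_l(\tau)=\prod_{0\le k\le q,\ k\ne l}\frac{\tau+k}{k-l}.$$

Choose $\zeta\in C_c^\infty(0,\infty)$ whose integer translates sum to $1$, and put $\eta(\tau)=\sum_{l=0}^q(\zeta c_l)(\tau-l)$. Since $F$ is periodic,

$$\int\eta\,\pi F=\int\zeta(\tau)\sum_lc_l(\tau)\pi(\tau+l)\,F(\tau)\,d\tau=\pi(0)\int\zeta F=\pi(0)\int_0^1F.\qquad\square$$

The identity extends by linearity to matrix-valued $\pi$ and vector-valued $F$. Taking $\pi=F=1$ shows that $\int\eta=1$. From now on we use this kernel with $q=\dim V$. For $Y\in\mathfrak N$, the action of $\exp\tau Y$ on $V$ is polynomial in $\tau$ of degree at most $q$.

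PROPOSITION 3.3. *The inclusions $I_x\subset\mathbf S_x$ and $I_x\subset\mathbf L_x$ are quasi-isomorphisms.*

*Proof.* Let $\mathcal C$ be $\mathbf S_x$ or $\mathbf L_x$. We show that $\mathcal C/I_x$ is acyclic. A cohomology class of the quotient is represented by some $f\in\mathcal C$ with $df\in I_x$. By Lemma 3.1, $h_Yf\in\mathcal C$ and $h_Ydf\in I_x$. So, by (4), $T_Yf$ represents the same class. It therefore suffices to move $f$ into $I_x$ by finitely many operators $T_Y$.

Choose a rational basis $Y_1,\dots,Y_\ell$ of $\mathfrak N$ with $[\mathfrak N,Y_k]\subset\mathrm{span}(Y_1,\dots,Y_{k-1})$. Rescale it so that each $\exp Y_k$ lies in $\Gamma_N$. Let $N_k$ be the normal subgroup of $N$ with Lie algebra $\mathrm{span}(Y_1,\dots,Y_k)$.

Suppose that the function $f$ is right invariant under $N_{k-1}$; for $k=1$ this is no condition. Let $\varphi_\tau$ be the flow of $Y_k$. The element $\exp Y_k$ lies in $\Gamma_N$ and is central modulo $N_{k-1}$, so it acts trivially on $\Gamma_N\backslash N/N_{k-1}$. Thus $\tau\mapsto f\circ\varphi_\tau$ has period $1$. It is continuous with values in $L^2_{\mathrm{loc}}$. By (3) and Lemma 3.2,

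$$T_{Y_k}f=\int_0^1f\circ\varphi_\tau\,d\tau ,$$

and this function is right invariant under $N_k$. After applying $T_{Y_1},\dots,T_{Y_\ell}$ in turn, we may therefore assume that $f$ is independent of $n$.

Next apply $T_Y$ for $Y=\delta\,\partial/\partial y_1,\dots,\delta\,\partial/\partial y_b$, with $\delta>0$ small. On a smaller set $B_{t'}$ the result is

$$f'(y)=\int\psi(u)f(y+u)\,du,\qquad\psi(u)=\prod_k\delta^{-1}\eta(u_k/\delta).$$

This is smooth. For any monomial $D$ in the $\partial/\partial y_k$, the Cauchy–Schwarz inequality gives

$$|Df'|_j(y)\le C\int|D\psi(u)|\;|f|_j(y+u)\,du\le C\,\|D\psi\|_{L^2}\,\big\||f|_j\big\|_{L^2(B_t)} .$$

The right side is finite for the relevant $j$, so $f'\in I_x$. $\square$

3.3. *A Poincaré lemma.* For $\mu\in\mathfrak A_P^*$ put $\omega_j(s)=e^{\mu(s)}\langle s\rangle^{-j}$. Consider smooth scalar forms on $B_t$ whose partial derivatives of every order, including order zero, are $O(\omega_j)$ for the relevant $j$. Let $\Omega_\mu$ be the direct limit of these complexes as $t\to\infty$. By 1.4 and Lemma 2.2,

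$$I_x=\bigoplus_\alpha\Omega_{\alpha-p}\otimes V_\alpha,\qquad\mathbf W_x=\bigoplus_{\alpha-p\succ0}\Omega_{X_P,x}\otimes V_\alpha \tag{6}$$

as complexes. Here $\Omega_{X_P,x}$ is the complex of germs of smooth forms in $z$ at $0$.

LEMMA 3.4. *If $\mu\succ0$, the constants give a quasi-isomorphism $\mathbb C\to\Omega_\mu$. Otherwise $\Omega_\mu$ is acyclic.*

*Proof.* Suppose $\mu\succ0$. Then

$$\omega_j(s')\le C_j\,\omega_j(s)\qquad\text{if }0\le s_i'\le s_i\text{ for all }i. \tag{7}$$

In case $(+)$ this is clear, since $\mu_i\ge0$ and $j\le0$. In case $(-)$, the ratio $\omega_j(s')/\omega_j(s)$ is at most $e^{-\mu(s-s')}\langle s-s'\rangle^j$, which is bounded because all $\mu_i>0$. Taking $s'=0$ shows that the constants lie in $\Omega_\mu$, so $H^0(\Omega_\mu)=\mathbb C$.

Let $\sigma\in\Omega_\mu$ be a closed form of degree $k\ge1$ on $B_t$. Let $y_0$ be the point with $z=0$ and all $s_i=t+1$. On $B_{t+1}$, the form $\sigma$ has the usual radial primitive

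$$\int_0^1\tau^{k-1}\,\iota_{y-y_0}\,\sigma\big(y_0+\tau(y-y_0)\big)\,d\tau .$$

We have $|y-y_0|=O(\langle s\rangle)$, and (7) applies along the segment from $y_0$ to $y$. So the primitive and all its derivatives are $O(\omega_{j-1})$, and it lies in $\Omega_\mu$.

Now suppose $\mu\not\succ0$. There is an index $i$ with $\mu_i\le0$ in case $(-)$, or with $\mu_i<0$ in case $(+)$. Let $\varphi_\tau$ be translation by $\tau\ge0$ in $s_i$. Then

$$\omega_j\circ\varphi_\tau=e^{\mu_i\tau}e^{\mu(s)}(\langle s\rangle+\tau)^{-j}\le C_j\,(1+\tau)^{-2}\,\omega_{j-2}.$$

This holds for $j\ge2$ in case $(-)$, where the power supplies the decay. It holds for $j\le0$ in case $(+)$, where the exponential does. Hence, for $\sigma\in\Omega_\mu$, the forms $\varphi_\tau^*\sigma$ tend to $0$, and

$$h\sigma=-\int_0^\infty\iota_{\partial/\partial s_i}\,\varphi_\tau^*\sigma\,d\tau$$

converges with all its derivatives to an element of $\Omega_\mu$. Cartan's formula gives $\sigma=dh\sigma+hd\sigma$. $\square$

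3.4. *The main theorem.* Let $\mathfrak W_P(p)$ be the set of weights $\alpha$ of $A_P$ in $H^*(\mathfrak N_P,E)$ such that $\alpha-p\succ0$.

THEOREM 3.5. *The following hold in both cases $(-)$ and $(+)$.*

(a) *If $\lambda=-p-\rho_0$, the inclusions $\mathbf W_p\subset\mathbf S_\lambda\subset\mathbf L_\lambda$ are quasi-isomorphisms of complexes of fine sheaves on $\overline X$.*

(b) *Let $p$ and $\lambda$ satisfy $\mathfrak W_P(p)=\mathfrak W_P(-\lambda-\rho_0)$ for every $\mathbf P$. Then $\mathbf W_p$, $\mathbf S_\lambda$ and $\mathbf L_\lambda$ are naturally quasi-isomorphic. If $\mathbf W_p\subset\mathbf S_\lambda$, this inclusion is a quasi-isomorphism.*

*Proof.* (a) The inclusions and fineness are Lemmas 2.2 and 2.3. At $x\in X_P$, consider the complex of constant forms

$$\bigoplus_{\alpha-p\succ0}V_\alpha\ \subset\ \mathbf W_x\ \subset\ I_x . \tag{8}$$

Tensoring with a complex of vector spaces preserves quasi-isomorphisms. So, by (6), the constant forms include quasi-isomorphically into $\mathbf W_x$ by the ordinary Poincaré lemma, and into $I_x$ by Lemma 3.4. Hence $\mathbf W_x\subset I_x$ is a quasi-isomorphism. Proposition 3.3 completes the proof.

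(b) Put $p'=-\lambda-\rho_0$. Let $p''$ be the coordinatewise maximum of $p$ and $p'$ in the basis of simple roots. For every $\mathbf P$ we have $\mathfrak W_P(p'')=\mathfrak W_P(p)\cap\mathfrak W_P(p')$, so the three sets agree. By (8) and part (a), all the inclusions

$$\mathbf W_p\supset\mathbf W_{p''}\subset\mathbf W_{p'}\subset\mathbf S_\lambda\subset\mathbf L_\lambda$$

are quasi-isomorphisms. Both assertions follow. $\square$

The hypercohomology of a bounded complex of fine sheaves on $\overline X$ is the cohomology of its global sections. So part (a), with the description of global sections in 1.5, proves Theorem A.

## 4. Complements

4.1. *The hypothesis in Theorem* 3.5(b). The condition at every $\mathbf P$ is the one used in the proof of [9, Th. 3.8]. It is abbreviated there to the condition at $\mathbf P_0$, following [9, 3.6], but the condition at $\mathbf P_0$ alone is not sufficient.

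For example, take $\mathbf G=\mathrm{SL}(3)$ with simple roots $\alpha_1,\alpha_2$. Let $E=\mathbb C$, $p=\alpha_1+\alpha_2$ and $p'=-\lambda-\rho_0=\alpha_1-\alpha_2$. All weights of $\Lambda^\bullet\mathfrak N_P^*$ have nonpositive coordinates, so $\mathfrak W_{P_0}(p)$ and $\mathfrak W_{P_0}(p')$ are both empty. For the maximal $\mathbf P$ with $\mathfrak A_P=\ker\alpha_1$, however, $\mathfrak W_P(p)$ is empty while $\mathfrak W_P(p')$ contains $0$. The stalk cohomologies along $X_P$ therefore differ. This has no effect on Theorem A.

4.2. *The role of the logarithms.* The averaging operators lose nothing in $j$. A loss occurs in only two places: in passing from pointwise bounds back to square-integrability (Lemma 2.2), and in taking primitives (Lemma 3.4). The conditions $\lambda\pm\log$ absorb both losses. This is why the local calculation needs no sharp $L^2$ inequality, even when some coordinate of $\alpha-p$ vanishes.
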